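\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cEnd}{\mathcal{E}nd\,}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\baselineskip=16pt

\title[Bundles with ACM exterior square]{Vector bundles on hypersurfaces with arithmetically Cohen-Macaulay exterior square}
\author{Claude}
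\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic 0, a vector bundle $E$ of rank $\geq 3$ on a smooth hypersurface of dimension $\geq 5$ is a sum of line bundles if and only if $\wedge^2E$ has no intermediate cohomology. Both bounds are sharp. Tripathi obtained this when $E$ is itself arithmetically Cohen-Macaulay, from the vanishing of four cohomology modules; in that case we show that two are enough. As a corollary, orthogonal arithmetically Cohen-Macaulay bundles of rank $\leq 6$ on such hypersurfaces split. We also prove a version for vector bundles of the Huneke-Wiegand theorem on tensor products.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic 0, and $X\subset\PP^{n+1}$ denotes a smooth hypersurface of degree $d$ and dimension $n\geq 3$. For a vector bundle $E$ on $X$ put $H^i_*(E)=\oplus_m H^i(X,E(m))$. The bundle is \textit{split} if it is a direct sum of line bundles, and \textit{arithmetically Cohen-Macaulay (ACM)} if
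$$H^i_*(E)=0\quad\text{for } 1\leq i\leq n-1.$$
The two notions agree for $d=1$, by Horrocks' theorem. For $d>1$ they differ, but they are expected to agree in small rank.

\begin{conjecture}[Buchweitz, Greuel and Schreyer \cite{BGS}]
An ACM bundle on $X$ of rank less than $2^{\lfloor (n-1)/2\rfloor}$ splits.
\end{conjecture}

Rank 2 is covered by Kleppe \cite{Kl}. For generic hypersurfaces see \cite{MRR} and \cite{Er}, and for Ulrich bundles see \cite{LRT} and \cite{DRV}. Tripathi \cite{Tr} settled rank 3 by means of the following criterion: \textit{if $n\geq5$, $E$ is ACM, and $H^i_*(\wedge^2E)=0$ for $i=1,2,3,4$, then $E$ splits.}

There are also criteria in terms of $\cEnd E$, and some of them apply to arbitrary bundles. Dao \cite{Dao} showed that $E$ splits if $n$ is odd and $H^1_*(\cEnd E)=0$. \v{C}esnavi\v{c}ius \cite{Ce} showed that $H^1_*(\cEnd E)=H^2_*(\cEnd E)=0$ suffices for every $n\geq3$. Further results of this kind are due to Asgharzadeh, Celikbas and Sadeghi \cite{ACS}.

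The purpose of this article is to free the exterior square criterion from the ACM hypothesis on $E$. One application is the following.

\begin{theorem}\label{thm_orthogonal}
Let $n\geq5$. An ACM bundle on $X$ of rank $\leq6$ which carries a nondegenerate symmetric form, with values in a line bundle, is split.
\end{theorem}

For $n\geq7$ these are cases of the conjecture. For $n=5,6$ the conjecture concerns only ranks $\leq3$. We deduce Theorem \ref{thm_orthogonal} from the first part of our main result.

\begin{theorem}\label{thm_main}
Let $n\geq5$ and let $E$ be a vector bundle on $X$.
\begin{enumerate}
\item If $E$ has rank $\geq3$, then $E$ splits if and only if $\wedge^2E$ is ACM.
\item Let $E$ be ACM, of any rank. Fix $i$ with $1\leq i\leq n-3$; if $n$ is even, assume $i\equiv n/2 \pmod 2$. Then $E$ splits if and only if
$$H^i_*(\wedge^2E)=H^{i+2}_*(\wedge^2E)=0.$$
\end{enumerate}
\end{theorem}

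In (2) one of the values $i=1,2$ is always allowed, so two of the four conditions of \cite{Tr} can be dropped. The bounds on rank and dimension in (1) are sharp, and the parity condition in (2) is needed; see Remark \ref{rem_sharp}.

It is shown in \cite{Tr}, using a theorem of Huneke and Wiegand on modules \cite{HW1}, that $E$ splits if $E$ and $E\otimes E$ are both ACM. We need the following extension, which assumes nothing about the factors.

\begin{theorem}\label{thm_tensor}
Let $n\geq3$ and let $V,V'$ be nonzero vector bundles on $X$. Then $V\otimes V'$ is ACM if and only if one of $V,V'$ is split and the other is ACM.
\end{theorem}

All the proofs rest on the obstruction class $\chi_E\in H^2(\cEnd E(-d))$ to extending $E$ to the first order neighbourhood of $X$, which was used for rank 2 in \cite{MRR}. In Section 3 we refine Dao's theorem to a test for the ACM property in terms of $\chi_E$. In Section 4 we show that $E$ passes this test if $\wedge^2E$ is ACM and indecomposable, and we treat the remaining cases by reducing the structure group of $E$. Section 5 contains the proofs of Theorems \ref{thm_tensor} and \ref{thm_orthogonal}.

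\section{Preliminaries}

Let $Q=k[x_0,\ldots,x_{n+1}]$ and let $R=Q/(f)$ be the coordinate ring of $X$. Shifts of grading are usually omitted. By the Lefschetz theorems, $X$ is simply connected, its Picard group is generated by $\cO_X(1)$, and its Brauer group $H^2_{\text{\'et}}(X,\Gm)$ is zero. The dual of an ACM bundle is ACM.

\begin{lemma}\label{lem_restrict}
Let $Y\subset X$ be a smooth hyperplane section of dimension $\geq3$ and let $V$ be a bundle on $X$. If $V$ is ACM, so is $V|_Y$. If $V|_Y$ splits, so does $V$.
\end{lemma}
\begin{proof}
The sequence $0\to V(-1)\to V\to V|_Y\to0$ gives the first claim. If $V|_Y$ splits, the maps $H^1(V(m-1))\to H^1(V(m))$ are onto. These groups vanish for $m\ll0$, hence for all $m$. So a splitting of $V|_Y$ lifts to a map from a split bundle to $V$. Its determinant has no zero on the ample divisor $Y$, hence none on $X$.
\end{proof}

\subsection{The obstruction class}
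Let $\iota$ be the inclusion of $X$ in $\PP^{n+1}$. For a bundle $V$ on $X$ and a graded $R$-module $M$ there are triangles
\begin{align}
&V(-d)[1]\to L\iota^*\iota_*V\to V\xrightarrow{\ \chi_V\ }V(-d)[2],\nonumber\\
&M(-d)[1]\to M\otimes^L_QR\to M\xrightarrow{\ \chi_M\ }M(-d)[2].\label{eq_triangle}
\end{align}
If $M=H^0_*(V)$, the second sheafifies to the first. The class $\chi_V$ is the product of the Atiyah class of $V$ with the class of the conormal sequence in $\Ext^1(\Omega_X,\cO_X(-d))$; see \cite[\S3]{KM}. It therefore inherits the following properties from the Atiyah class.
\begin{enumerate}
\item[(a)] $\chi_{V\otimes V'}=\chi_V\otimes1+1\otimes\chi_{V'}$.
\item[(b)] $\chi_{V'}u=u\chi_V$ for all $u\in H^i_*(\cHom(V,V'))$. Since $H^2_*(\cO_X)=0$, the class of a split bundle is zero. In particular $\chi_V$ annihilates $H^i_*(V)$.
\item[(c)] If $V$ is associated to a principal bundle $P$, then $\chi_V$ is the image of a class $\chi_P\in H^2(\operatorname{ad}P(-d))$ depending only on $P$.
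\end{enumerate}

An ACM bundle $V$ has a minimal resolution of length one by split bundles on $\PP^{n+1}$. Restricting it to $X$ gives an exact sequence
\begin{equation}\label{eq_four}
0\to V(-d)\to F_1\xrightarrow{\ \phi\ }F_0\to V\to0
\end{equation}
whose Yoneda class is $\pm\chi_V$. The entries of $\phi$ have positive degree. We write $V^\sigma$ for the image of $\phi$.

\begin{lemma}\label{lem_periodic}
If $V,V'$ are ACM, then $\chi_V\otimes1:H^i_*(V\otimes V')\to H^{i+2}_*(V\otimes V')$ is surjective for $0\leq i\leq n-3$ and injective for $1\leq i\leq n-2$.
\end{lemma}
\begin{proof}
Up to sign, it is the composite of the connecting maps
$$H^i_*(V\otimes V')\to H^{i+1}_*(V^\sigma\otimes V')\to H^{i+2}_*(V\otimes V'),$$
and the bundles $F_0\otimes V'$ and $F_1\otimes V'$ are ACM.
\end{proof}

\subsection{Some results on Tor}
We quote three theorems. Modules are graded and finitely generated, and $\ell$ denotes length.

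\begin{theorem}\label{thm_quoted}
\begin{enumerate}
\item {\rm(Moore, Piepmeyer, Spiroff and Walker \cite[Theorems 3.2, 3.4]{MPSW})} For $R$-modules $M,N$ put
$$\theta(M,N)=\ell\Tor^R_{2j}(M,N)-\ell\Tor^R_{2j+1}(M,N),\qquad j\gg0.$$
If $n$ is odd, then $\theta=0$. If $n$ is even, then $(-1)^{n/2+1}\theta(M,M)\geq0$.
\item {\rm(Huneke and Wiegand \cite[Theorem 1.9]{HW2})} If $\Tor^R_j(M,N)=0$ for $j\gg0$, then $M$ or $N$ has finite projective dimension over $R$.
\item {\rm(Lichtenbaum \cite{Li}; see also Hochster \cite{Ho})} If $M,N$ are $Q$-modules and $\Tor_j^Q(M,N)$ has finite length for all $j\geq1$, then
$$\sum_{j\geq1}(-1)^{j-1}\ell\Tor^Q_j(M,N)\geq0,$$
with equality only if all these modules vanish.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem_nonzero}
Let $V,V'$ be non-split ACM bundles and let $1\leq i\leq n-1$. If $n$ is odd, then $H^i_*(V\otimes V')\neq0$. If $n$ is even and $i\equiv n/2\pmod2$, then $H^i_*(V\otimes V)\neq0$.
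\end{lemma}
\begin{proof}
Put $M=H^0_*(V)$ and $M'=H^0_*(V')$, taking $V'=V$ if $n$ is even. Splicing twists of \eqref{eq_four} gives a doubly infinite exact complex $F_\bullet$, of period two up to twist. The modules $H^0_*(F_j)$, $j\geq0$, form a free resolution of $M$; see \cite{Ei}. Dimension shifting along $0\to V\to F_{-1}\to F_{-2}\to\cdots$, tensored with $V'$, gives
$$H^i_*(V\otimes V')\cong H_{-i-1}\big(H^0_*(F_\bullet)\otimes_RM'\big)\cong\Tor^R_j(M,M')$$
for every $j\geq1$ with $j\equiv i+1\pmod2$. If this is zero, Theorem \ref{thm_quoted}(1) shows that the high Tor modules of the other parity vanish too. By Theorem \ref{thm_quoted}(2), one of the maximal Cohen-Macaulay modules $M,M'$ is then free, a contradiction.
\end{proof}

\subsection{Negligible maps}
A map of bundles $\nu:V\to V'$ is \textit{negligible} if $\tr(\psi\nu)=0$ for every $\psi:V'\to V$. No twists are allowed here, so the trace lies in $k$. The following facts are standard; see \cite{AK}.

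\begin{lemma}\label{lem_negligible}
\begin{enumerate}
\item Sums of negligible maps are negligible. So are composites of a negligible map with any maps, and its tensor products with identity maps.
\item An endomorphism of an indecomposable bundle is a scalar plus a negligible map. Maps between non-isomorphic indecomposable bundles are negligible.
\item If $\xi\in H^i_*(V)$ satisfies $\xi=\nu\xi$ with $\nu\in\End V$ negligible, then $\xi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) only the last claim needs comment: $\tr(\psi\circ(\nu\otimes1))=\tr(\psi'\nu)$, where $\psi'$ is the partial trace of $\psi$. Part (2) holds because a non-invertible endomorphism of an indecomposable bundle is nilpotent, so has trace zero. In (3), all positive powers of $\nu$ have trace zero, so $\nu$ is nilpotent.
\end{proof}

In particular, if $\nu:V\to V'$ is negligible, then composition with $\nu$ is a negligible map of bundles $\cEnd V\to\cHom(V,V')$.

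\section{A test for the ACM property}

Lemma \ref{lem_periodic} has a converse in odd dimension. The use of $\theta$ and of an Auslander transpose in its proof follows Dao \cite{Dao} and Jothilingam \cite{Jo}. The difference is that we compare lengths instead of assuming that a module vanishes.

\begin{proposition}\label{prop_test}
Let $n=2m+1$ and let $V$ be any vector bundle on $X$. If
$$\chi_V^{\,m}:H^1_*(\cEnd V)\to H^n_*(\cEnd V)$$
is injective, then $V$ is ACM.
\end{proposition}

Put $M=H^0_*(V)$. It has depth $\geq2$ and is locally free over $R$ away from the vertex. Hence the numbers
$$e_i=\ell\Ext^i_R(M,M)\quad(i\geq1),\qquad q_i=\ell\Ext^i_Q(M,M)\quad(i\geq2)$$
are finite. For $i\geq0$ let $\rho_i$ be the length of the image of
$$\chi_M:\Ext^i_R(M,M)\to\Ext^{i+2}_R(M,M).$$

\begin{lemma}\label{lem_count}
If $n$ is odd, then $e_1-\rho_0=\sum_{i\geq2}(-1)^iq_i$.
\end{lemma}
\begin{proof}
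The triangle \eqref{eq_triangle} gives an exact sequence, with arguments $(M,M)$ throughout,
$$\Ext^{i-2}_R\xrightarrow{\chi_M}\Ext^i_R\to\Ext^i_Q\to\Ext^{i-1}_R\xrightarrow{\chi_M}\Ext^{i+1}_R.$$
Setting $\delta_i=e_i-\rho_{i-1}$, we get $q_i=\delta_i+\delta_{i-1}$ for $i\geq2$. It remains to see that $\delta_i=0$ for $i\gg0$. In high degrees $\chi_M$ is bijective, so $\delta_i=e_i-e_{i-1}$. The resolution of $M$ over $R$ is eventually given by a matrix factorization, and the transposed factorization resolves a module $N$. So the high $\Ext^i_R(M,M)$ are the high $\Tor^R_j(N,M)$, up to a shift of index. Thus $\delta_i=\pm\theta(N,M)=0$.
\end{proof}

\begin{lemma}\label{lem_positive}
If $V$ is not ACM, then $\sum_{i\geq2}(-1)^iq_i>0$.
\end{lemma}
\begin{proof}
Let $0\to L_p\to\cdots\to L_0$ be the minimal free resolution of $M$ over $Q$. By assumption $p\geq2$, so $D=\Coker(L_1^\vee\to L_2^\vee)$ is nonzero. Extend this presentation to a finite graded free resolution of $D$, and form the complex
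$$C:\quad\cdots\to C^{-1}\to C^0\to L_1^\vee\to L_2^\vee\to\cdots\to L_p^\vee\to0,$$
with $L_i^\vee$ in degree $i$. Its only cohomology modules are the $\Ext^i_Q(M,Q)$ with $i\geq2$. These have finite length, since $M$ has projective dimension $\leq1$ over $Q$ away from the vertex. So $C\otimes_QM$ also has cohomology of finite length, namely
$$H^i(C\otimes_QM)=\begin{cases}\Ext^i_Q(M,M)& i\geq2,\\ \Tor^Q_{2-i}(D,M)& i\leq1.\end{cases}$$
Let $h(t)$ be the alternating sum of the Hilbert series of the $H^i(C)$, a Laurent polynomial, and let $h_M(t)$ be the Hilbert series of $M$. The corresponding sum for $C\otimes_QM$ is $h(t)(1-t)^{n+2}h_M(t)$. It vanishes at $t=1$ because $\dim M=n+1$. Therefore
$$\sum_{i\geq2}(-1)^iq_i=\sum_{j\geq1}(-1)^{j-1}\ell\Tor^Q_j(D,M).$$

By Theorem \ref{thm_quoted}(3) this is positive unless $\Tor_j^Q(D,M)=0$ for all $j\geq1$. In that case $\pd D+p=\pd(D\otimes_QM)\leq n+2$, so $\depth D\geq p$. The complex
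$$0\to D\to L_3^\vee\to\cdots\to L_p^\vee\to0$$
then has $p-1$ terms, each of depth $\geq p$, and cohomology of finite length. Taking local cohomology at the vertex shows that such a complex is exact. But its last cohomology module is $\Ext^p_Q(M,Q)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_test}]
By Serre duality, $\chi_V^{\,m}$ maps $H^0_*(\cEnd V)=\End_RM$ onto $H^{n-1}_*(\cEnd V)$. This map factors through the image of $\chi_M:\End_RM\to\Ext^2_R(M,M)$. Moreover $\Ext^1_R(M,M)$ injects into $H^1_*(\cEnd V)$, since modules of depth $\geq2$ and the maps between them are recovered from their sheaves. Hence
$$\rho_0\geq\ell H^{n-1}_*(\cEnd V)=\ell H^1_*(\cEnd V)\geq e_1.$$
By Lemmas \ref{lem_count} and \ref{lem_positive}, $V$ is ACM.
\end{proof}

\section{Proof of the theorem}

For any bundle $E$, let $t_1=\chi_E\otimes1$ and $t_2=1\otimes\chi_E$ act on the cohomology of $E\otimes E$. By (a) and (b), $t_1+t_2$ acts as zero. The interchange of the two factors conjugates $t_1$ into $t_2$, so it anticommutes with $t_1$. Thus for all $i\geq0$,
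\begin{equation}\label{eq_swap}
t_1H^i_*(S^2E)\subset H^{i+2}_*(\wedge^2E),\qquad t_1H^i_*(\wedge^2E)\subset H^{i+2}_*(S^2E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}(2)]
The vanishing is clear if $E$ splits. Conversely, by \eqref{eq_swap} and Lemma \ref{lem_periodic}, $H^i_*(S^2E)$ injects into $H^{i+2}_*(\wedge^2E)=0$. Together with $H^i_*(\wedge^2E)=0$ this gives $H^i_*(E\otimes E)=0$, and $E$ splits by Lemma \ref{lem_nonzero}.
\end{proof}

In Theorem \ref{thm_main}(1), again only one implication needs proof, and Lemma \ref{lem_restrict} reduces it to $n=5$. So until the end of that proof we assume:
$$n=5,\qquad E\text{ has rank }r\geq3,\qquad W=\wedge^2E\text{ is ACM}.$$
By part (2), it is enough to show that $E$ is ACM. We write $\chi=\chi_E$.

\subsection{An endomorphism of $W$}
For local sections $x,y$ of $\cEnd E$, let $x\wedge y$ be the restriction of $x\otimes y+y\otimes x$ to $W\subset E\otimes E$, and put $x_W=x\wedge1$. By (a) and (b), this agrees with the notation $\chi_W$. Let $T:\cEnd W\to\cEnd E$ send $w$ to the partial trace, over the second factor, of $w\circ(1-\tau)$, where $\tau$ interchanges the factors of $E\otimes E$. Then
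\begin{gather}
x_Wy_W=(xy)_W+x\wedge y,\qquad (x\wedge y)z_W=xz\wedge y+x\wedge yz,\label{eq_product}\\
T(x\wedge y)=\tr(x)y+\tr(y)x-xy-yx.\label{eq_trace}
\end{gather}
These are identities between multilinear maps of sheaves. They therefore hold for cohomology classes, with no signs as long as at most one class has odd degree. The trace of a class of degree $1,\ldots,4$ is zero because $\cO_X$ is ACM. For such a class $x$ we get $T(x_W)=(r-2)x$.

By Lemma \ref{lem_periodic}, applied to $W\otimes W^\vee$, there is an endomorphism $c$ of $W$ with
\begin{equation}\label{eq_c}
(\chi^2)_W=c\,\chi_W^2\quad\text{in }H^4(\cEnd W(-2d)).
\end{equation}

\begin{proposition}\label{prop_scalar}
If $c$ can be chosen to be a scalar plus a negligible map, then $E$ splits. In particular, $E$ splits if $\chi^2=0$ or if $W$ is indecomposable.
\end{proposition}
\begin{proof}
Let $\Pi$ be the endomorphism $w\mapsto\frac1{r-2}T(w)_W$ of the bundle $\cEnd W$, and put $s=\frac{r-4}{r-2}$. Note that $s<1$. Let $y\in H^j_*(\cEnd E)$ with $j=1$ or $2$, and put $\xi=y_W\chi_W$. Since $y$ commutes with $\chi$, equations \eqref{eq_product} and \eqref{eq_trace} give
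$$\Pi\xi=s\,(y\chi)_W,\qquad \Pi\big((y\chi)_W\big)=(y\chi)_W.$$

\textit{Claim.} Suppose that $\xi\neq0$ and $(y\chi)_W=u\xi$, where $u\in\End W$ is the sum of a scalar $u_0$ and a negligible map. Then $u_0=su_0^2$.

Indeed, modulo the images of $\xi$ under negligible endomorphisms of $\cEnd W$,
$$u_0\xi\equiv u\xi=\Pi(u\xi)\equiv u_0\Pi\xi=su_0u\xi\equiv su_0^2\xi,$$
and the claim follows from Lemma \ref{lem_negligible}(3).

If $E$ is not ACM, Proposition \ref{prop_test} provides $b\in H^1_*(\cEnd E)$ with $b\neq0$ and $b\chi^2=0$. Then $b_W\neq0$, because $T(b_W)=(r-2)b$. Lemma \ref{lem_periodic} gives $b_W\chi_W^2\neq0$. So both $\chi_W^2$ and $b_W\chi_W$ are nonzero.

Let $c_0$ be the scalar part of $c$. The claim with $y=\chi$ shows that $c_0=0$ or $sc_0=1$. Next, by \eqref{eq_product} and \eqref{eq_c} we have $\chi\wedge\chi=(1-c)\chi_W^2$. Using $b\chi^2=0$ we find
$$2(b\chi)_W\chi_W=2\,b\chi\wedge\chi=(\chi\wedge\chi)b_W=(1-c)\,b_W\chi_W^2.$$
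Multiplication by $\chi_W$ is injective on $H^3_*(\cEnd W)$, so
$$(b\chi)_W=\tfrac12(1-c)\,b_W\chi_W.$$
The claim with $y=b$ now shows that $c_0=1$ or $s(1-c_0)=2$. If $c_0=0$ this forces $s=2$, and if $sc_0=1$ it forces $s=1$ or $s=3$. All of these contradict $s<1$. Hence $E$ is ACM, and so it splits.
\end{proof}

\subsection{The structure group}
For a principal $G$-bundle $P$ and a representation $U$ of $G$, we denote the associated vector bundle by $P(U)$. The next lemma goes back to Bogomolov \cite{Bo}; see also \cite{AK}. We include the short argument.

\begin{lemma}\label{lem_group}
There are a connected reductive subgroup $G\subset GL_r$ and a principal $G$-bundle $P$ with $E\cong P(k^r)$, such that $P(U)$ is indecomposable for every irreducible representation $U$ of $G$.
\end{lemma}
\begin{proof}
Take $G$ minimal among the reductive subgroups to which the structure group of $E$ can be reduced, and let $P$ be such a reduction. Since $X$ is simply connected, $G$ is connected. An endomorphism of $P(U)$ is an equivariant morphism $P\to\End U$. As $X$ is projective, its image lies in one fibre of the quotient map $\End U\to\End U/\!/G$. By Luna's slice theorem \cite{Lu}, this fibre maps equivariantly to its closed orbit $G/H$, and $H$ is reductive. So $P$ reduces to $H$, whence $H=G$. By Schur's lemma the closed orbit is a scalar. The characteristic polynomial is constant on the fibre, so our endomorphism has a single eigenvalue. Thus $P(U)$ has no nontrivial idempotents.
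\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(1)]
We use Theorem \ref{thm_tensor}, whose proof in Section 5 does not depend on the present section. Choose $G$ and $P$ as in Lemma \ref{lem_group}, and let $\fg$ be the Lie algebra of the derived group of $G$.

\smallskip
\textit{Case 1: $k^r$ is reducible.} Then $E=E_1\oplus E_2$, and $E_1\otimes E_2$ is a summand of $W$. By Theorem \ref{thm_tensor}, $E_1$ and $E_2$ are ACM. So $E$ is ACM, and it splits.

\smallskip
In the remaining cases $k^r$ is irreducible, so the centre of $G$ acts by scalars.

\smallskip
\textit{Case 2: $\fg$ is not simple.} Then $k^r=U_1\otimes U_2$ with $\dim U_i\geq2$, and $G$ lies in $(GL(U_1)\times GL(U_2))/\Gm$. Since the Brauer group of $X$ is zero, $E\cong E_1\otimes E_2$ with both factors of rank $\geq2$. Now
$$W=(S^2E_1\otimes\wedge^2E_2)\oplus(\wedge^2E_1\otimes S^2E_2).$$
By Theorem \ref{thm_tensor}, the four bundles $S^2E_i$ and $\wedge^2E_i$ are ACM. Hence $E_i\otimes E_i$ is ACM, and the same theorem shows that $E_1$ and $E_2$ split.

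\smallskip
\textit{Case 3: $\fg$ is simple and $k^r$ is a self-dual $\fg$-module.} Then there is a nondegenerate form $\omega$ in $H^0_*(S^2E)$ or in $H^0_*(\wedge^2E)$. By \eqref{eq_swap}, either $t_1\omega\in H^2_*(W)=0$ or $t_1^2\omega\in H^4_*(W)=0$. In both cases $t_1^2\omega=0$. As $\omega$ is nondegenerate, $\chi^2=0$, and Proposition \ref{prop_scalar} applies.

\smallskip
\textit{Case 4: $\fg$ is simple and $k^r$ is not self-dual.} Then $\fg$ has type $A_m$ with $m\geq2$, type $D_m$ with $m\geq5$ odd, or type $E_6$. By Proposition \ref{prop_scalar} we may assume $\chi^2\neq0$, so $\chi_P\neq0$. Since $H^2_*(\cO_X)=0$, we have $\chi_P\in H^2(P(\fg)(-d))$.

Let $U\subset\wedge^2k^r$ be an irreducible summand, with action $\alpha:\fg\to\End U$. The bundle $P(U)$ is ACM and indecomposable. Let $g:\fg\to\End U$ be any equivariant linear map. By Lemmas \ref{lem_periodic} and \ref{lem_negligible}(2), there are a scalar $u_0$ and a negligible $\nu$ such that
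$$(g-u_0\alpha)(\chi_P)=\nu\,\alpha(\chi_P).$$
If $g-u_0\alpha$ were nonzero it would have an equivariant left inverse, and Lemma \ref{lem_negligible}(3) would give $\chi_P=0$. Hence $\dim\Hom_\fg(\fg,\End U)\leq1$. By the multiplicity formula of \cite{PRV}, this dimension is the number of fundamental weights occurring in the highest weight of $U$. So that weight is a multiple of a single fundamental weight.

Let $\lambda=\sum\lambda_i\varpi_i$ be the highest weight of $k^r$, let $v$ be a highest weight vector, and let $\lambda_i>0$. If $f_i$ is the lowering operator for the simple root $\alpha_i$, then $v\wedge f_iv$ is a highest weight vector in $\wedge^2k^r$, of weight
$$2\lambda-\alpha_i=2\lambda-2\varpi_i+\sum_{j\text{ adjacent to }i}\varpi_j.$$
It follows that the node $i$ has exactly one neighbour $j$, that $\lambda_i=1$, and that $\lambda_l=0$ for $l\neq i,j$. If also $\lambda_j>0$, the same applies to $j$, and $k^r$ is the adjoint representation of $A_2$, which is self-dual. So $\lambda=\varpi_i$ for an end node $i$. Up to duality, $k^r$ is therefore the standard representation of $A_m$, the 27-dimensional representation of $E_6$, or a half-spin representation of $D_m$. For $A_m$, $E_6$ and $D_5$ the exterior square is irreducible. Then $W$ is indecomposable and Proposition \ref{prop_scalar} applies.

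There remains $D_m$ with $m\geq7$ odd. Write $\Lambda^p=\wedge^pk^{2m}$. The classical decomposition of the square of a half-spin representation gives
$$\wedge^2k^r=\bigoplus_{0<p<m,\ p\equiv m-2\ (\mathrm{mod}\ 4)}U_p,$$
where $U_p\cong\Lambda^p$ as a $\fg$-module. There are at least two summands. The bundles $W_p=P(U_p)$ are ACM and indecomposable, of distinct ranks. So the off-diagonal blocks of $c$ are negligible. We show that the diagonal blocks $c_p$ are negligible too, and then Proposition \ref{prop_scalar} finishes the proof.

In the Clifford algebra, the symmetrized product of two elements of $\fg=\Lambda^2$ lies in $\Lambda^0\oplus\Lambda^4$. Since $\chi\otimes\chi$ is symmetric and $H^4_*(\cO_X)=0$, we get $\chi^2\in H^4(P(\Lambda^4)(-2d))$, with $\Lambda^4$ viewed as an irreducible summand of $\End k^r$. Suppose that some $c_p$ is not negligible. Then it is invertible, and the $p$-th diagonal block of \eqref{eq_c} shows that
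$$\chi_{W_p}^2=\Psi(\chi^2)$$
for a map of bundles $\Psi:P(\Lambda^4)\to\cEnd W_p$. Choose $p'=p\pm4$ such that $U_{p'}$ occurs. Exterior multiplication or contraction gives an equivariant injection $g:\Lambda^4\to\Hom(U_p,U_{p'})$. By Lemma \ref{lem_periodic},
$$g(\chi^2)=\nu\,\chi_{W_p}^2=\nu\,\Psi(\chi^2)$$
for some $\nu:W_p\to W_{p'}$, and $\nu$ is negligible. Applying a left inverse of $g$ and Lemma \ref{lem_negligible}(3), we obtain $\chi^2=0$, contrary to our assumption.
\end{proof}

\begin{remark}\label{rem_sharp}
(i) Theorem \ref{thm_main}(1) fails in rank 2: there $\wedge^2E$ is a line bundle, and the quadric of dimension 5 carries the non-split Cayley bundles of rank 2. It fails for $n=4$ in every rank $r\geq3$: take $E=S\oplus\cO_X^{\,r-2}$, where $S$ is a spinor bundle, of rank 2, on the quadric.

(ii) For bundles which are not ACM, the vanishing of $H^i_*(\wedge^2E)$ for $i=1,2,3,4$ alone is insufficient when $n\geq7$. For the non-split bundle $E=T_{\PP^{n+1}}|_X$, the Euler sequence gives a resolution of $\wedge^2E$ of length two by split bundles. Hence $H^i_*(\wedge^2E)=0$ for $1\leq i\leq n-3$.

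(iii) The parity condition in Theorem \ref{thm_main}(2) is needed. Let $n=2m$, $f=\sum_{i=0}^mx_iy_i$ and $N=R/(x_0,\ldots,x_m)$. The Tate resolution of $N$ computes $\Tor^R_j(N,N)$, for $j\gg0$, from the Koszul complex of $y_0,\ldots,y_m$ on $N$. These modules are alternately $k$ and $0$. A high syzygy of $N$ thus gives a non-split ACM bundle $E$ with $H^i_*(E\otimes E)=0$ for all $1\leq i\leq n-1$ of one parity. By Lemma \ref{lem_nonzero}, it is the parity of $m+1$. We do not know whether a single, suitably chosen vanishing is enough in Theorem \ref{thm_main}(2).
\end{remark}

\section{$V\otimes V'$ is ACM implies $V$ or $V'$ is split}

\begin{proof}[Proof of Theorem \ref{thm_tensor}]
One implication is clear. Suppose that $W=V\otimes V'$ is ACM. It is enough to show that one factor splits, since the other is then a summand of a twist of $W$. By Lemma \ref{lem_restrict} we may assume $n=3$.

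By Lemma \ref{lem_periodic} and (a), there is $a\in\End W$ such that
$$\chi_V\otimes1=a\chi_W,\qquad 1\otimes\chi_{V'}=(1-a)\chi_W.$$
Decompose $W$ into the generalized eigenbundles of $a$. Let $W_0$ and $W_1$ be those for the eigenvalues $0$ and $1$; they may be zero.

We claim that $W_0$ or $W_1$ splits. Otherwise $H^1_*(W_0\otimes W_1)\neq0$ by Lemma \ref{lem_nonzero}. The operators $a\otimes1$ and $1\otimes(1-a)$ commute and are nilpotent on this module, so they annihilate a common element $z\neq0$. View $z$ in
$$H^1_*(W\otimes W)=H^1_*(V\otimes V'\otimes V\otimes V'),$$
and let $t_j$ be the action of the obstruction class of the $j$-th factor. Then $t_1z=t_4z=0$. Interchanging the second and fourth factors gives a nonzero class in $H^1_*(W\otimes W)$ annihilated by $t_1+t_2=\chi_W\otimes1$. This contradicts Lemma \ref{lem_periodic} and proves the claim.

By symmetry we may assume that $W_0$ splits. Then $\chi_W$ is zero on $W_0$, while $a$ is invertible on the other eigenbundles. So $\chi_W=a'(\chi_V\otimes1)$ for some $a'\in\End W$. If $b\in H^1_*(\cEnd V)$ satisfies $\chi_Vb=0$, it follows that $\chi_W(b\otimes1)=0$. Lemma \ref{lem_periodic} gives $b\otimes1=0$, and taking the trace over $V'$ gives $b=0$. By Proposition \ref{prop_test}, $V$ is ACM.

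Now tensor \eqref{eq_four} with $V'$. Since $H^1_*(W)=H^2_*(W)=0$, both maps
$$H^1_*(F_1\otimes V')\to H^1_*(V^\sigma\otimes V')\to H^1_*(F_0\otimes V')$$
are onto. The entries of $\phi$ have positive degree and $H^1_*(V')$ has finite length, so $H^1_*(V')=0$ by Nakayama's lemma. The same argument for $V^\vee$ and $V'^\vee$, with Serre duality, gives $H^2_*(V')=0$. Thus $V$ and $V'$ are both ACM, and $H^1_*(V\otimes V')=0$. By Lemma \ref{lem_nonzero}, one of them splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orthogonal}]
Let $W$ be the bundle, with a form taking values in $\cO_X(m)$. If the rank is odd, the discriminant shows that $m$ is even, and we add the summand $\cO_X(m/2)$. After adding hyperbolic planes $\cO_X\oplus\cO_X(m)$, we may assume that $W$ has rank 6. Since $X$ is simply connected, the structure group of $W$ reduces to the identity component of the group of orthogonal similitudes. This group is the quotient of $GL_4\times\Gm$ by a central $\Gm$, through $(g,z)\mapsto z\cdot\wedge^2g$. As the Brauer group of $X$ is zero, $W\cong\wedge^2E\otimes L$ for a bundle $E$ of rank 4 and a line bundle $L$. By Theorem \ref{thm_main}(1), $E$ splits, and hence so does $W$.
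\end{proof}

\end{document}
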